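\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Non-Real Random Matrices have no Real Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\zeta$ be any complex random variable that is neither constant nor almost surely real, and let $N_n$ be an $n\times n$ matrix of iid copies of $\zeta$. We prove that $N_n$ has a real eigenvalue with exponentially small probability. Both conditions on $\zeta$ are necessary. This removes all the moment and independence assumptions on $\zeta$ from a theorem of Luh. For independent entries that give mass at most $1-\beta$ to every line in $\C$, we obtain the bound $(2+o(1))n(1-\beta)^n$ whenever $\beta$ lies between $(1+\eps)\log n/n$ and a small absolute constant. This bound is optimal, including the factor $2$. The main step shows that, with high probability, the characteristic polynomial is either real or coprime to its conjugate. It also gives simplicity of the spectrum under an assumption on the atoms alone.
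\end{abstract}

\section{Introduction}
A real Gaussian matrix of order $n$ has about $\sqrt{2n/\pi}$ real eigenvalues \cite{EKS}, and the same holds for real matrices that match it to four moments \cite{TVuniv}. They are there because the spectrum is symmetric under conjugation. Without this symmetry one expects the spectrum to miss the real axis, even when the entries are discrete. Luh \cite{Luh} proved this for entries whose real and imaginary parts are iid, centered and subgaussian. We prove it for every distribution for which it can hold.

Luh's proof covers a real interval by a net and bounds the least singular value at each point of the net. It therefore needs control of the operator norm, and a tail bound that is quadratic at exponentially small scales. Our proof is algebraic and uses no norms. A real eigenvalue is a common zero of the characteristic polynomial and its conjugate. We interpret a common zero as an intersection of two independent random curves in $\C^3$, and bound the probability of an intersection by the polynomial method.

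\section{Previous Results}
\subsection{Real Eigenvalues}
The closest earlier result is the following.
\begin{theorem}[\cite{Luh}]\label{luh}
Let $\xi,\xi'$ be iid real subgaussian variables with mean zero and variance one. If the entries of $N_n$ are iid copies of $\xi+i\xi'$, then $N_n$ has a real eigenvalue with probability at most $c^n$, where $c<1$ depends only on the subgaussian moment.
\end{theorem}
For the same entries, Han \cite{Han} showed that it is exponentially unlikely that two eigenvalues have a real sum. For real subgaussian entries, least singular value bounds at complex shifts were used by Ge \cite{Ge} and by Luh and O'Rourke \cite{LO} to show that the spectrum is simple. The latter paper also studies zero coordinates of eigenvectors, in connection with controllability.

\subsection{Singularity}
Much more is known about the single real eigenvalue $0$. Kahn, Koml\'os and Szemer\'edi \cite{KKS} gave the first exponential bound for sign matrices, and Tikhomirov \cite{Tik} found the optimal rate. Exact asymptotics for finitely supported real distributions are due to Jain, Sah and Sawhney \cite{JSS} and Hu, Song and Wu \cite{HSW}. Exponential bounds that assume only a bound on the atoms follow from work of Hunter, Kwan and Sauermann and of Polavarapu; see the account in \cite{LYY}. In the sparse case, Litvak and Tikhomirov proved the following (see also \cite{BR,Huang}).
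\begin{theorem}[\cite{LT}]
There is an absolute constant $C$ such that, for $C\log n/n\le p\le 1/C$, a matrix with iid Bernoulli$(p)$ entries is singular with probability $(2+o(1))n(1-p)^n$.
\end{theorem}
These theorems concern one prescribed eigenvalue, whereas we have to exclude a continuum.

\section{Main Results}
\begin{theorem}\label{main}
Let $\zeta$ be a nonconstant complex random variable with $\P(\zeta\notin\R)>0$, and let the entries of $N_n$ be iid copies of $\zeta$. There is $c\in(0,1)$, depending only on the law of $\zeta$, such that for all large $n$,
$$\P(N_n\text{ has a real eigenvalue})\le c^n.$$
\end{theorem}
\begin{remark}
Neither hypothesis can be dropped. A constant matrix is singular for $n\ge2$, and a real matrix of odd order has a real eigenvalue. If $\zeta$ has an atom, the event that two rows agree gives an exponential lower bound.
\end{remark}

Our second theorem allows the entries to have different laws, and gives the optimal constants.
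\begin{definition}
A complex random variable is \emph{$\beta$-spread} if it takes each value with probability at most $1-\beta$. It is \emph{$\beta$-planar} if it lies on each real affine line in $\C$ with probability at most $1-\beta$.
\end{definition}
Below, $\beta_0$ is a small positive absolute constant, $\eps\in(0,1)$ is fixed, and
\begin{equation}\label{range}
(1+\eps)\frac{\log n}{n}\le\beta\le\beta_0 .
\end{equation}
The $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in everything except $\eps$.

\begin{theorem}\label{sharp}
Assume \eqref{range}, and let $N_n$ have independent $\beta$-planar entries. Then
$$\P(N_n\text{ has a real eigenvalue})\le(2+o(1))\,n(1-\beta)^n.$$
Equality holds if every entry is zero with probability $1-\beta$.
\end{theorem}
\begin{remark}\label{examples}
A Bernoulli$(\beta)$ variable times an independent uniform phase is an example of equality. The hypothesis is preserved on adding any deterministic matrix, and on decreasing $\beta$. The variables of Theorem \ref{luh} are $\beta$-planar with $\beta$ depending only on the subgaussian moment.

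The proof also gives the asymptotic formula $(2+o(1))n(1-\beta)^n$ when each entry is zero with probability $1-\beta$ and otherwise lies in the open upper half-plane. This includes many discrete laws.
\end{remark}

Both theorems rest on the next one, which also applies to real matrices. Let $\chi(t)=\det(t-N_n)$. Let $\mathcal T$ be the event that, in some row or column, all off-diagonal entries vanish.
\begin{theorem}\label{coprime}
Assume \eqref{range}. Let $N_n$ have independent entries, those off the diagonal being $\beta$-spread. Let $\Phi$ be a deterministic $\R$-linear map from the space of complex polynomials of degree at most $n$ to itself. Outside $\mathcal T$ and an event of probability $o(n(1-\beta)^n)$, the following hold.
\begin{enumerate}
\item[(a)] No left or right eigenvector of $N_n$ has a zero coordinate.
\item[(b)] Either $\chi$ divides $\Phi(\chi)$, or the two have no common zero.
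\end{enumerate}
\end{theorem}
\begin{remark}
We have $\P(\mathcal T)\le2n(1-\beta)^{n-1}$. Our application takes $\Phi$ to be conjugation of the coefficients. Taking $\Phi$ to be differentiation shows that the spectrum is simple with probability at least $1-(2+o(1))n(1-\beta)^{n-1}$.
\end{remark}
\begin{remark}
Our $\beta_0$ is very small, and we do not determine the best $c$ in Theorem \ref{main} for every law. In particular, for $\pm1\pm i$ entries we expect the probability to be $(1/4+o(1))^n$, but we have not proved this.
\end{remark}

\section{Notation}
We write $N=N_n=(\zeta_{jk})$, with rows $R_1,\dots,R_n$, and $e_1,\dots,e_n$ for the standard basis. The product $x\cdot y=\sum x_ky_k$ is bilinear. The row space of $N-\lambda$ is denoted by $H_\lambda$. A bar denotes conjugation of entries or of coefficients. For a random vector $X$, we put $\rho(X)=\sup_w\P(X=w)$.

Throughout, $n$ is large in terms of $\eps$. A quantity is \emph{negligible} if it is $o(n(1-\beta)^n)$. We will have $\beta_0\le1/400$, so $(1-\beta)^n\ge e^{-1.5\beta n}$. Hence $e^{-1.5\beta n}$, $e^{-n/100}$ and $n^3e^{-10\beta n}$ are negligible.

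\section{Proof of Theorem \ref{coprime}}
We first exclude eigenvectors of small support. We then show that a typical row is very unlikely to lie in a given translate of $H_\lambda$, simultaneously for all eigenvalues $\lambda$. Finally, we turn this into a statement about common zeros.

\subsection{Reduction to Two-Valued Entries}
We use a Bernoulli decomposition in the spirit of \cite{AGKW}.
\begin{lemma}
If $\beta\le1/2$, a $\beta$-spread variable $\zeta$ has the law of $a+\delta(a'-a)$, where $a\ne a'$ almost surely and $\delta$ is a Bernoulli$(\beta)$ variable independent of the random pair $(a,a')$.
\end{lemma}
\begin{proof}
Suppose first that $\rho(\zeta)\le1/2$. Using a Borel isomorphism $\C\to\R$ and a quantile function, write $\zeta=\phi(\tau)$, where $\tau$ is uniform on $(0,1)$ and the fibers of $\phi$ are intervals. Take $a=\phi(\tau)$ and $a'=\phi(\tau+\frac12\bmod1)$.

Otherwise some value $z$ has probability $p\in(1/2,1-\beta]$. Let $\zeta'$ be $\zeta$ conditioned to differ from $z$, and choose $r\in[0,1]$ with $r(1-\beta)+(1-r)\beta=p$. Let $(a,a')$ be $(z,\zeta')$ with probability $r$ and $(\zeta',z)$ otherwise.
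\end{proof}
We condition on these pairs and on the diagonal. For the rest of this section we may thus assume that
$$\zeta_{jk}=a_{jk}+\delta_{jk}d_{jk},$$
where the $\delta_{jk}$ are iid Bernoulli$(\beta)$, the $a_{jk}$ and $d_{jk}$ are deterministic, and $d_{jk}\ne0$ exactly when $j\ne k$.

\subsection{Two Tools}
\begin{lemma}[Kesten \cite{Kesten}]\label{kesten}
There is an absolute constant $C_{\ref{kesten}}\ge 1$ such that, for independent random vectors $X_1,\dots,X_r$ taking finitely many values in a complex vector space,
$$\rho(X_1+\dots+X_r)\le\frac{C_{\ref{kesten}}\max_l\rho(X_l)}{\big(\sum_l(1-\rho(X_l))\big)^{1/2}}.$$
\end{lemma}
For real variables this is Kesten's inequality for concentration functions at a sufficiently small scale. The vector case follows by applying a generic real-linear functional.

Let $\alpha_s$ be the supremum of $\rho(c_1\delta_1+\dots+c_s\delta_s)$ over nonzero $c_k\in\C$, where the $\delta_k$ are iid Bernoulli$(\beta)$. Then $\alpha_s$ is nonincreasing, and
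\begin{equation}\label{alpha}
\alpha_s\le C_{\ref{kesten}}(\beta s)^{-1/2},\qquad 1-\alpha_s\ge\beta s(1-\beta s).
\end{equation}
The second bound holds because the sum is zero if no $\delta_k$ equals $1$, and nonzero if exactly one does.

The next observation replaces a net of values of $\lambda$.
\begin{lemma}[Completion]\label{complete}
Let $u_1,\dots,u_r\in\C[t]^s$ span $\C(t)^s$, and let $\lambda\in\C$. Suppose that $u_1(\lambda),\dots,u_m(\lambda)$ are linearly independent, where $m\ge0$. Then some subfamily containing $u_1,\dots,u_m$ is a basis of $\C(t)^s$ and has the same span at $t=\lambda$ as the whole family.
\end{lemma}
\begin{proof}
First extend $u_1,\dots,u_m$ to a subfamily whose values at $\lambda$ are a basis of the span of all the $u_j(\lambda)$. It has a maximal minor that is nonzero at $\lambda$, so it is independent over $\C(t)$. Now extend it to a basis over $\C(t)$.
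\end{proof}

\subsection{Sparse Eigenvectors}
Call a vector in $\C^n$ \emph{dense} if it has more than $0.9n$ nonzero coordinates.
\begin{lemma}\label{sparse}
Outside $\mathcal T$ and an event of negligible probability, all left and right eigenvectors of $N$ are dense.
\end{lemma}
\begin{proof}
By transposition it suffices to treat right eigenvectors. Let $Nv=\lambda v$, where the support $S$ of $v$ has the least size $s$ among all right eigenvectors. Outside $\mathcal T$ we have $s\ge2$. By \eqref{alpha}, there is an absolute constant $C$ such that $\alpha_{s-1}\le e^{-30}$ for $s\ge C/\beta$.

Suppose that $C/\beta\le s\le0.9n$. The restrictions to $S$ of the rows of $N-t$ span $\C(t)^S$. By minimality, their common kernel at $t=\lambda$ is $\C v$. Lemma \ref{complete} gives a set $I$ of $s$ rows such that the $I\times S$ submatrix of $N-t$ has nonzero determinant in $\C[t]$, and has kernel $\C v$ at $t=\lambda$. For fixed $I$ and $S$, the rows in $I$ therefore leave at most $s$ possibilities for $(\lambda,\C v)$. Each other row satisfies $R_j\cdot v=\lambda v_j$ with probability at most $\alpha_{s-1}$. This range of $s$ contributes at most $4^nne^{-3n}$, which is negligible.

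Now let $2\le s<C/\beta$, so that $s=o(n)$, and put $\theta=\eps/100$. Fix $S$ and expose the rows $R_j$, $j\notin S$, one at a time. Let $V\subseteq\C^S$ be the common kernel of their restrictions so far. Put $\Psi=\theta^{\operatorname{codim}V}$ if $V$ contains a vector with support $S$, and $\Psi=0$ otherwise. When $\Psi\neq0$, the next row leaves $V$ unchanged with probability at most $\alpha_s$. So each step multiplies $\E\Psi$ by at most $1-(1-\theta)(1-\alpha_s)$. If there is an eigenvector with support $S$, the final value of $\Psi$ is at least $\theta^s$. By Markov's inequality, supports of size $s$ contribute at most
$$p_s=\binom ns\theta^{-s}\exp\big(-(1-2\theta)(1-\alpha_s)n\big).$$

For $2\le s\le\theta/\beta$, \eqref{alpha} gives $p_s\le x^s$, where $x=n\theta^{-1}e^{-(1-3\theta)\beta n}=o(1)$. These terms sum to at most $2x^2$. If there are any such terms, then $\beta\le\theta/2$, so $(1-\beta)^n\ge e^{-(1+\theta)\beta n}$ and
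$$\frac{x^2}{n(1-\beta)^n}\le\theta^{-2}ne^{-(1-7\theta)\beta n}=o(1).$$

The remaining $s$ are at least $s_1=\max(2,\lfloor\theta/\beta\rfloor)$, and $\max(2\beta,\theta/2)\le\beta s_1\le0.01$. Hence
$$(1-2\theta)(1-\alpha_s)\ge0.95\beta s_1\ge1.5\beta+\theta/10.$$
Since $\sum_{s<C/\beta}\binom ns\theta^{-s}=e^{o(n)}$, these terms sum to at most $e^{-1.5\beta n}$.
\end{proof}

\subsection{Decomposition of the Rows}\label{cells}
We now fix the absolute constants. Define $D$ by $(D/4)^{1/2500}=e^{105}$, choose an even integer $L>4C_{\ref{kesten}}^2D^2$, and set $\kappa=5500L$ and $\beta_0=e^{-2\kappa-4}$. Put
$$\ell=\lfloor1/\beta\rfloor,\qquad g=\lfloor\beta n/(54L)\rfloor,\qquad\rho_0=e^{-100\beta n}.$$
Then $g\to\infty$, and
\begin{equation}\label{constants}
g\ell\ge\frac n{60L},\qquad \max(4/\ell,\,2e\beta_0)^{g/2}\le e^{-(\kappa+1)g}\le\rho_0/8.
\end{equation}

A row has an atom of mass $(1-\beta)^{n-1}$, which is much larger than $\rho_0$. We remove it by conditioning. Fix disjoint sets $J_1,J_2,J_3\subset[n]$ of size $\lceil n/5\rceil$. In row $j$, fix $\lceil\beta n/3\rceil$ disjoint \emph{cells} of $\ell$ positions each, avoiding $J_1\cup J_2\cup J_3\cup\{j\}$. A cell is \emph{active} if exactly one of its $\delta_{jk}$ equals $1$. This has probability $\ell\beta(1-\beta)^{\ell-1}\ge1/3$.

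A row is \emph{good} if it has at least $\beta n/18$ active cells, and \emph{bad} otherwise. By Chernoff's bound, a row is bad with probability at most $e^{-\beta n/72}$. The probability of more than $1/\beta$ bad rows is therefore at most
\begin{equation}\label{badrows}
\big(e\beta n\,e^{-\beta n/72}\big)^{1/\beta}\le e^{-n/100}.
\end{equation}

Condition on which cells are active, and assume that at most $1/\beta$ rows are bad. The rows remain independent. In each good row $j$, choose $3L$ disjoint \emph{groups} of $g$ active cells. To a group occupying the positions $T$ we associate the vector
$$G=\sum_{k\in T}\delta_{jk}d_{jk}e_k.$$
It has one nonzero coordinate in each of its cells, at independent uniform positions. For $h=1,2,3$, let the \emph{piece} $Z_{jh}$ be the sum of $\sum_{k\in J_h}\delta_{jk}d_{jk}e_k$ and $L$ of the group vectors, each group being used once. Thus $R_j$ is the sum of three independent pieces and an independent remainder.

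For $B\subseteq T$, let $\Omega_B$ be the set of values of $G$ with at least $g/2$ nonzero coordinates in $B$. The number of these coordinates is a sum of independent indicators with mean $|B|/\ell$, so Chernoff's bound gives
\begin{equation}\label{omega}
\P(G\in\Omega_B)\le\big(2e|B|/(g\ell)\big)^{g/2}.
\end{equation}
For an affine subspace $W\subseteq\C^T$, choose a set $B(W)$ of $\dim W$ coordinates that determine the points of $W$. The values of $G$ outside $\Omega_{B(W)}$ have at most $2^g\ell^{g/2}$ different restrictions to $B(W)$. By \eqref{constants},
\begin{equation}\label{info}
\P(G\in W\setminus\Omega_{B(W)})\le(4/\ell)^{g/2}\le\rho_0/8.
\end{equation}

\subsection{Row Spaces have Small Concentration}
We keep the conditioning of Section \ref{cells}. For a subspace $H\subseteq\C^n$, let
$$\rho_H=\max_{j\text{ good}}\ \max_{h}\ \rho(Z_{jh}\bmod H).$$
A good row lies in any given translate of $H$ with probability at most $\rho_H$. Let $\mathcal H$ be the family of subspaces that are annihilated by a dense vector and satisfy $\rho_H\ge\rho_0$.

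\begin{proposition}\label{rich}
The probability that $H_\lambda\in\mathcal H$ for some eigenvalue $\lambda$ is at most $e^{-n}$.
\end{proposition}

The proof adapts the exchange argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS} (see also \cite{TVsing}), in which rows are replaced by vectors that are more likely to lie in $H$. The following lemma supplies the replacements.

\begin{lemma}\label{guess}
There is a random subspace $U\subseteq\C^n$, taking finitely many values, such that for every $H\in\mathcal H$,
$$\E\big[\mathbf 1_{U\subseteq H}\,\rho_H^{-\dim U}\big]\ge e^{103n}.$$
\end{lemma}
\begin{proof}
Consider two kinds of rule for generating $U$.
\begin{enumerate}
\item Fix $L/2$ groups in one piece. Draw $\lfloor g\ell/20\rfloor+1$ independent copies of each of their vectors.
\item Fix one group and a subset $B$ of its positions with $\Omega_B\ne\emptyset$. Draw $\lfloor\beta_0g\ell\rfloor+1$ independent copies of its vector conditioned to lie in $\Omega_B$.
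\end{enumerate}
In both cases, $U$ is spanned by the differences between copies of the same vector. There are at most $3n(2^L+L2^n)\le e^n$ rules, and we choose one uniformly. It suffices to find, for each $H\in\mathcal H$, a rule under which the expectation is at least $e^{104n}$.

A dense vector has at least $n/10-1$ nonzero coordinates in each $J_h\setminus\{j\}$. So \eqref{alpha} gives $\rho_H=o(1)$, and in particular $D\rho_H\le1/2$. Take a piece attaining $\rho_H$. At least $L/2$ of its groups satisfy
$$\sigma_G:=\rho(G\bmod H)\ge D\rho_H.$$
Otherwise Lemma \ref{kesten}, applied to the groups that fail this, would give $\rho_H\le C_{\ref{kesten}}D\rho_H/\sqrt{L/4}<\rho_H$. Fix $L/2$ such groups. For each, let $A_G$ be a translate of $H$ with $\P(G\in A_G)=\sigma_G$.

\emph{Case 1: for each of these groups, $\P(G\in A_G\cap\Omega_B)\le\sigma_G/2$ whenever $|B|\le g\ell/20$.} By \eqref{info}, every affine $W$ of dimension at most $g\ell/20$ satisfies
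$$\P(G\in A_G\setminus W)\ge\sigma_G/4\ge D\rho_H/4.$$
Use the first rule, and let $m=\frac L2\lfloor g\ell/20\rfloor\ge n/2500$. With probability at least $(D\rho_H/4)^{m+L/2}$, the copies of each $G$ lie in $A_G$ and are affinely independent. The groups occupy disjoint positions, so then $U\subseteq H$ and $\dim U=m$. Since $50L\beta\le1$, the expectation is at least $(D/4)^m\rho_0^{L/2}\ge e^{104n}$.

\emph{Case 2: for one of these groups, $\P(G\in A_G\cap\Omega_B)>\sigma_G/2$ for some $B$ with $|B|\le g\ell/20$.} By \eqref{omega}, $\P(G\in\Omega_B)\le e^{-g/2}$. By \eqref{constants}, \eqref{omega} and \eqref{info}, every affine $W$ of dimension at most $\beta_0g\ell$ has $\P(G\in W)\le\rho_0/4$. Hence
$$\P(G\in A_G\setminus W\mid G\in\Omega_B)\ge e^{g/2}\sigma_G/4\ge e^{g/2}\rho_H.$$
Use the second rule, and let $m=\lfloor\beta_0g\ell\rfloor$. With probability at least $(e^{g/2}\rho_H)^{m+1}$, we have $U\subseteq H$ and $\dim U=m$. The expectation is at least $e^{gm/2}\rho_0$. This exceeds $e^{104n}$, because $g\to\infty$ and $m/n$ is bounded below by a positive constant.
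\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
All sums over $(\lambda,H)$ run over the finitely many pairs with $H\in\mathcal H$ and $\P(H_\lambda=H)>0$.

Fix a subspace $U$ with basis $y_1,\dots,y_m$. For $I\subseteq[n]$ of size $n-m$, let $M_I(t)$ be the square matrix with rows $y_1,\dots,y_m$ and $R_j-te_j$, $j\in I$. Let $\mathcal B_I(\lambda,H)$ be the event that $\det M_I\not\equiv0$ and $M_I(\lambda)$ has row space $H$. It depends only on the rows in $I$. For given $I$, at most $n$ of these events occur at once, since $\lambda$ must be a zero of $\det M_I$ and it determines $H$.

Suppose that $H_\lambda=H\supseteq U$. By Lemma \ref{complete}, $\mathcal B_I(\lambda,H)$ holds for some $I$. Moreover $R_j\in\lambda e_j+H$ for all $j\notin I$, and at least $m-1/\beta$ of these rows are good. As $\rho_H^{-1/\beta}\le e^{100n}$, we get
$$\P(H_\lambda=H)\le e^{100n}\rho_H^{m}\sum_I\P(\mathcal B_I(\lambda,H)).$$
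Consequently
$$\sum_{(\lambda,H)}\P(H_\lambda=H)\,\mathbf 1_{U\subseteq H}\,\rho_H^{-\dim U}\le n2^ne^{100n}.$$
Averaging over the $U$ of Lemma \ref{guess} gives $\sum_{(\lambda,H)}\P(H_\lambda=H)\le n2^ne^{-3n}\le e^{-n}$.
\end{proof}

\subsection{Common Zeros of Random Polynomials}
The first step in the next proof is the degree reduction argument of Guth and Katz \cite{GK}, applied to graphs of polynomial maps instead of lines.

\begin{lemma}[Common Zeros]\label{zeros}
Let $X_h=(P_h,Q_h)$, $h=1,2,3$, be independent random pairs of complex polynomials of degree at most $n$, each taking finitely many values. Let $(P,Q)=X_1+X_2+X_3$. For $p\in(0,1)$, put
$$\Lambda=\{\lambda\in\C:\rho(P_h(\lambda))\le p\text{ for }h=1,2,3\}.$$
Let $\mathcal E$ be the event that $P\ne0$, all zeros of $P$ lie in $\Lambda$, $P$ and $Q$ have a common zero, and $P$ does not divide $Q$. Then $\P(\mathcal E)\le C_{\ref{zeros}}n^3p^{1/10}$ for an absolute constant $C_{\ref{zeros}}$.
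\end{lemma}
\begin{proof}
Put $\eta=p^{1/10}$. We may assume that $n^3\eta\le1/200$. We may also assume that $\Lambda\ne\emptyset$, so that $\rho(X_h)\le p$. Choose an even integer $d$ between $24n/\eta^2$ and $26n/\eta^2$. Let $m=d^2/4$ and $Y=X_2+X_3$.

\emph{Step 1: a surface of low degree.} Draw independent copies $X^{(1)},X^{(2)},\dots$ of $X_1$. There is a nonzero $F\in\C[t,u,v]$, of degree at most $nd$ in $t$ and total degree at most $d$ in $(u,v)$, such that
$$F(t,-X^{(r)}(t))\equiv0\qquad(1\le r\le m).$$
Indeed, these are at most $m(2nd+1)$ linear conditions on $(nd+1)\binom{d+2}2$ coefficients.

Call a value $y$ of $Y$ \emph{popular} if $\P(\mathcal E\mid Y=y)\ge\eta$. Fix such a $y$. For $r=1,2,\dots$, collect the points of $\Lambda$ at which both components of $X^{(r)}+y$ vanish. While at most $2nd$ points have been collected, the next copy supplies a new one with probability at least $\eta-2ndp\ge\eta/2$. The expected number of copies needed to collect $2nd+1$ points is thus at most $6nd/\eta$. By Markov's inequality, $m$ copies suffice except with probability $6nd/(\eta m)\le\eta$. When they suffice, $F(t,y(t))$ has more than $2nd$ zeros, so it vanishes identically.

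By averaging, we can fix $F$ so that $\P(Y\text{ is popular},\ F(t,Y(t))\not\equiv0)\le\eta$. Then
\begin{equation}\label{surface}
\P\big(\mathcal E,\ F(t,Y(t))\not\equiv0\big)\le2\eta.
\end{equation}
Regard $Y$ as a point of $\C(t)^2$. If $F(t,Y(t))\equiv0$, then $f(Y)=0$ for one of the at most $d$ irreducible factors $f\in\C[t,u,v]$ of $F$ that involve $u$ or $v$. By Gauss's lemma these are irreducible in $\C(t)[u,v]$. Fix such a factor that has a zero in $\C(t)^2$.

\emph{Step 2: nonlinear factors.} Suppose that $f$ has degree at least two in $(u,v)$. We claim that its translates by distinct $z,z'\in\C(t)^2$ are not proportional. If they were, they would be equal, as their top-degree parts agree. Then $f$ would be invariant under all integer multiples of $z-z'$. It would vanish on a line through one of its zeros, and so have a linear factor, a contradiction.

By B\'ezout's theorem, two such translates have at most $d^2$ common zeros. If $X_3'$ is an independent copy of $X_3$, the Cauchy--Schwarz inequality gives
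$$\P(f(Y)=0)^2\le\P\big(f(X_2+X_3)=f(X_2+X_3')=0\big)\le p+d^2p.$$
So $\P(f(Y)=0)\le2d\sqrt p$.

\emph{Step 3: linear factors.} Let $f=au+bv+c$ with $a,b,c\in\C[t]$. If $f(Y)=0$, then
$$aP+bQ=\psi,\qquad\text{where }\psi=aP_1+bQ_1-c.$$
The polynomial $\psi$ depends only on $X_1$ and has degree at most $2nd$. Suppose also that $\mathcal E$ holds. If $\psi\ne0$, then $P$ vanishes at a zero of $\psi$ lying in $\Lambda$. Conditionally on $X_1$ and $X_3$, this has probability at most $2ndp$.

If $\psi=0$, then $b\ne0$ and $Q/P=-a/b$. Since $P$ does not divide $Q$, the function $a/b$ has a pole $\mu\in\C$, which we can choose depending only on $f$. Then $P(\mu)=0$ and $\mu\in\Lambda$, which has probability at most $p$. Hence $\P(\mathcal E,\ f(Y)=0)\le3ndp$.

Summing over the factors and using \eqref{surface},
$$\P(\mathcal E)\le2\eta+2d^2\eta^5+3nd^2\eta^{10}\le C_{\ref{zeros}}n^3\eta.\qedhere$$
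\end{proof}

\subsection{Proof of Theorem \ref{coprime}}
\begin{proof}
Let $\mathcal G$ be the event that at most $1/\beta$ rows are bad, all left and right eigenvectors are dense, and $\rho_{H_\lambda}<\rho_0$ for every eigenvalue $\lambda$. By Lemma \ref{sparse}, \eqref{badrows} and Proposition \ref{rich}, $\mathcal G$ holds outside $\mathcal T$ and an event of negligible probability. The bounds below are obtained under the conditioning of Section \ref{cells} and then averaged.

(a) Suppose that $\mathcal G$ holds and that $Nv=\lambda v$, with $v\ne0$ and $v_k=0$. Let $C_{jk}(t)$ be the minor of $t-N$ obtained by deleting row $j$ and column $k$. Then $C_{jk}(\lambda)=0$ for every $j$. By Cramer's rule,
$$\pm C_{jk}(t)/\chi(t)=\sum_{r\ge0}(N^r)_{kj}\,t^{-r-1}.$$
The span of the vectors $e_k^TN^r$, $r\ge0$, is invariant under right multiplication by $N$. So it contains a left eigenvector, which is dense. Therefore $C_{jk}\not\equiv0$ for more than $0.9n$ indices $j$.

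A left eigenvector $u$ for $\lambda$ is dense as well. Hence there is a good row $j$ with $C_{jk}\not\equiv0$ and $u_j\ne0$. The latter condition implies that $H_\lambda$ is spanned by the rows of $N-\lambda$ other than the $j$-th. For fixed $j$ and $k$, the other rows thus leave at most $n$ possibilities for $(\lambda,H_\lambda)$. For each possibility with $\rho_{H_\lambda}<\rho_0$, the probability that $R_j\in\lambda e_j+H_\lambda$ is at most $\rho_0$. The total is at most $n^3\rho_0$, which is negligible. This proves (a) for right eigenvectors. Applying the conclusion to $N^T$ gives it for left eigenvectors.

(b) Fix a good row $j$, and condition on everything except its three pieces. Expansion along this row gives $\chi(t)=(te_j-R_j)\cdot q(t)$, where the cofactor vector $q$ is now deterministic. So $\chi=P_1+P_2+P_3$, where $P_h$ is $-Z_{jh}\cdot q$ plus a deterministic polynomial. Put $Q_h=\Phi(P_h)$ and $p=\rho_0$ in Lemma \ref{zeros}.

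Suppose that $\mathcal G$ and (a) hold, and let $\lambda$ be a zero of $\chi$. The rows of $N-\lambda$ other than the $j$-th are independent, since no left eigenvector vanishes at $j$. Hence $q(\lambda)\ne0$ and $H_\lambda=\{y:y\cdot q(\lambda)=0\}$. It follows that $\rho(P_h(\lambda))\le\rho_{H_\lambda}<\rho_0$, so $\lambda\in\Lambda$. If (b) fails, the event $\mathcal E$ of Lemma \ref{zeros} therefore occurs. Its probability is at most $C_{\ref{zeros}}n^3e^{-10\beta n}$, which is negligible.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}
We return to the original entry distributions, and write
$$N=\begin{pmatrix}A&b\\x^T&a\end{pmatrix},\qquad b,x\in\C^{n-1}.$$
Call $b$ \emph{cyclic} if $b,Ab,\dots,A^{n-2}b$ span $\C^{n-1}$. If $b$ is not cyclic, then $A$ has a left eigenvector $u$ with $u\cdot b=0$, and $(u,0)$ is a left eigenvector of $N$.

A real eigenvalue is a common zero of the monic polynomials $\chi$ and $\bar\chi$. Theorem \ref{coprime} therefore gives, for $\beta$-spread entries,
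\begin{equation}\label{reduction}
\P(N\text{ has a real eigenvalue},\ \mathcal T^c)\le\P(\chi=\bar\chi,\ b\text{ cyclic})+o(n(1-\beta)^n).
\end{equation}
To bound the first term on the right, condition on $A$, $a$ and a cyclic $b$. We have
$$\chi(t)=(t-a)\det(t-A)-x^T\operatorname{adj}(t-A)b,\qquad \operatorname{adj}(t-A)b=\sum_{r=0}^{n-2}t^{n-2-r}b_r.$$
Here $b_r=\pi_r(A)b$ for a monic polynomial $\pi_r$ of degree $r$, so the $b_r$ form a basis of $\C^{n-1}$. If $\chi=\bar\chi$, then
\begin{equation}\label{system}
x\cdot b_r-\bar x\cdot\bar b_r=c_r\qquad(0\le r\le n-2),
\end{equation}
where the $c_r$ do not depend on $x$.

\subsection{Planar Entries}
Solving \eqref{system} for $\bar x$ gives a system of the following form.
\begin{lemma}\label{planar}
Let $x\in\C^m$ have independent $\beta$-planar coordinates, where $\beta\le1/2$. For every complex $m\times m$ matrix $S$ and every $w\in\C^m$,
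$$\P(\bar x=Sx+w)\le(1-\beta)^m.$$
\end{lemma}
\begin{proof}
We use induction, the case $m=0$ being trivial. Let $(1-\beta)^{m-1}\phi(z)$ be the probability that $(z,x_2,\dots,x_m)$ solves the system. We must show that $\E\phi(x_1)\le1-\beta$.

Two distinct points $z,z'$ lie on a line $\{u:\bar u=\omega u+c\}$, where $|\omega|=1$ and $\omega$ determines the direction of the line. Suppose that $\omega\ne S_{11}$. For $x_1$ on this line, the first equation expresses $x_1$ as a complex-affine function of $x_2,\dots,x_m$. Substituting it into the other equations gives a system of the same form in $m-1$ variables. The solutions with $x_1=z$ and with $x_1=z'$ give disjoint sets of solutions of this smaller system. By induction,
$$\phi(z)+\phi(z')\le1$$
unless $z-z'$ is parallel to one fixed direction.

In particular, $M=\sup\phi\le1$. If $M\le1/2$, we are done. Otherwise all points with $\phi>1/2$ lie on one line in the exceptional direction, and $\phi\le1-M$ off this line. Hence $\E\phi(x_1)\le(1-\beta)M+\beta(1-M)\le1-\beta$.
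\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{planar}, the first term on the right of \eqref{reduction} is at most $(1-\beta)^{n-1}$, which is negligible. Since $\P(\mathcal T)=o(1)$, it follows that $N$ has a real eigenvalue with probability $o(1)$. The same holds for its principal submatrices of order $n-1$, on replacing $\eps$ by $\eps/2$.

If row or column $j$ vanishes off the diagonal, the spectrum of $N$ consists of $\zeta_{jj}$ and the spectrum of the complementary principal submatrix. Both are independent of the off-diagonal entries in that row or column. Therefore
$$\P(N\text{ has a real eigenvalue},\ \mathcal T)\le2n(1-\beta)^{n-1}(1-\beta+o(1)),$$
and the upper bound follows.

If every entry is zero with probability $1-\beta$, then by Bonferroni's inequality there is a zero row or column with probability at least
$$2n(1-\beta)^n-\binom{2n}2(1-\beta)^{2n-1}=(2-o(1))n(1-\beta)^n.$$
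On this event $0$ is an eigenvalue.
\end{proof}

For the half-plane examples of Remark \ref{examples}, a real trace forces the whole diagonal to vanish. So $\P(\chi=\bar\chi)\le(1-\beta)^n$, and the rest of the proof is unchanged.

\subsection{Arbitrary Identically Distributed Entries}
\begin{proof}[Proof of Theorem \ref{main}]
Since $\zeta$ is nonconstant, it is $\beta$-spread for some fixed $\beta\in(0,\beta_0]$. Two distinct lines share at most one point, so at most one line has probability greater than $1-\beta/2$. If no line has probability one, then $\zeta$ is $\beta'$-planar for some $\beta'\in(0,\beta_0]$, and Theorem \ref{sharp} applies.

We may thus assume that $\bar\zeta=\omega\zeta+c$ almost surely, with $|\omega|=1$. As $\P(\mathcal T)$ is exponentially small, it suffices to bound the first term on the right of \eqref{reduction}. If $\omega=1$, then the imaginary part of $\zeta$ is a nonzero constant. The trace is never real, and this term is zero.

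Let $\omega\ne1$. Substituting for $\bar x$ in \eqref{system} prescribes the values of $x\cdot w_r$, where $w_r=b_r-\omega\bar b_r$. We show that these vectors span a large space. Put
$$K_r=\operatorname{span}\{A^sb,\ A^s\bar b:0\le s<r\}.$$
Every column of $\bar A-\omega A$ equals $\bar b-\omega b\in K_1$. By induction, $\bar A^r\bar b\in\omega^rA^r\bar b+K_r$. Hence
$$w_r\in A^r(b-\omega^{r+1}\bar b)+K_r\subseteq K_{r+1}.$$

Suppose that $w_r\in K_r$ and $w_{r+1}\in K_{r+1}$. Then $K_{r+1}$ contains both $A^{r+1}(b-\omega^{r+1}\bar b)$ and $A^{r+1}(b-\omega^{r+2}\bar b)$. As $\omega\ne1$, it contains $A^{r+1}b$ and $A^{r+1}\bar b$, so it is invariant under $A$. Since $b$ is cyclic, this forces $2(r+1)\ge n-1$.

Thus for every even $r$ with $2(r+1)<n-1$, some $s\in\{r,r+1\}$ has $w_s\in K_{s+1}\setminus K_s$. These vectors are linearly independent, and there are at least $(n-3)/4$ of them. The equations therefore determine at least $(n-3)/4$ coordinates of $x$ in terms of the others. As in Odlyzko's lemma \cite{Odl}, conditioning on the others gives
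$$\P(\chi=\bar\chi,\ b\text{ cyclic})\le(1-\beta)^{(n-3)/4}.\qedhere$$
\end{proof}

\end{document}
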